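\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\MC}{\mathcal M_1(X,\Gamma)}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title[Prescribed and generic generators]{Prescribed and generic generators of\\ transformation group $C^*$-algebras}
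\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let a countably infinite amenable group $\Gamma$ act minimally and
topologically freely on a compact metrizable space $X$. If the action has
Cuntz comparison of open sets, then every non-scalar self-adjoint element
of $C(X)\rtimes\Gamma$ generates the algebra together with a generic
self-adjoint element. Without any comparison hypothesis, the single
generators form a dense $G_\delta$ set. Minimality cannot be omitted: we
give a free action whose crossed product is not finitely generated.
\end{abstract}
\maketitle

\section{Introduction}

Kadison's question whether every separably acting von Neumann algebra has
a single generator (see \cite{Ge}) was recently answered positively in
\cite{OpenAI}. For $C^*$-algebras the answer is negative, even among simple
unital AH algebras \cite{ELNcounter}. It is positive for unital separable
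$\mathcal Z$-stable algebras \cite{TW}, for Villadsen algebras of the first
type \cite{LNR}, and for simple unital separable algebras with a trace and
strict comparison \cite{ELNcomp}. One can ask further whether the generators
are dense, that is, whether the generator rank of Thiel \cite{Th1} is at most
one. This is known for AF algebras \cite{Th1}, for $\mathcal Z$-stable
algebras which have real rank zero or are approximately subhomogeneous
\cite{Th2,Th3}, for simple tracially AF algebras \cite{BCC}, and for simple
unital algebras of real rank zero with a trace and strict comparison
\cite{ELNcomp}.

Elliott, Li, and Niu \cite[Theorem 1.1]{ELN} proved that $C(X)\rtimes\Gamma$
is singly generated if $\Gamma$ is finitely generated and amenable, and the
action is free, minimal, and has the uniform Rokhlin property (URP) and Cuntz
comparison of open sets (COS). These algebras can fail strict comparison
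\cite{GK}. The construction of \cite{ELN} does not cover infinitely generated
groups and does not give density of generators. We remove finite generation
and the URP, and show that the real part of a generator can be prescribed.

\begin{theorem}\label{thm:prescribed}
Let $\Gamma$ be a countably infinite amenable group acting minimally and
topologically freely on a nonempty compact metrizable space $X$, and put
$A=C(X)\rtimes\Gamma$. Suppose that the action has COS. Then, for every
$a\in A_\sa$ which is not a scalar, the set
\[
 \{b\in A_\sa : C^*(a+ib)=A\}
\]
is a dense $G_\delta$ subset of $A_\sa$.
\end{theorem}

The condition on $a$ is clearly necessary. If the real part is also allowed
to move, then comparison is not needed.

\begin{theorem}\label{thm:generic}
Let $\Gamma$ be a countably infinite amenable group acting minimally and
topologically freely on a nonempty compact metrizable space $X$. Then the
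generators of $C(X)\rtimes\Gamma$ form a dense $G_\delta$ set.
\end{theorem}

For amenable $\Gamma$, minimality and topological freeness together are
equivalent to simplicity of the crossed product \cite{AS}. (A finite group
gives a matrix algebra, and we leave this case aside.) With the comparison
theorems of Naryshkin \cite{Nar} and of Glasner and Liu \cite{GL}, we obtain
the following.

\begin{corollary}\label{cor:main}
Let $A=C(X)\rtimes\Gamma$ be simple, with $\Gamma$ countably infinite and
amenable and $X$ compact metrizable. Then $A$ has generator rank one and real
rank at most one. If $X$ is a Cantor set, or if $\Gamma$ is finitely generated
of polynomial growth (for instance $\mathbb Z^d$), then the conclusion of
Theorem~\ref{thm:prescribed} holds.
\end{corollary}

Freeness alone does not give even finitely many generators.

\begin{theorem}\label{thm:counter}
There is a free action of $\Gamma=\bigoplus_{\mathbb N}\mathbb Z/2$ on a compact
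metrizable space $X$ such that $C(X)\rtimes\Gamma$ is not finitely generated.
\end{theorem}

The proof of the first two theorems has two stages. In the first, a given
pair is perturbed so that a small open set $U_0$ lies in the top eigenspace of
one element, and the vectors supported on $U_0$ are cyclic for the pair
(Proposition~\ref{prop:cyclic}). The mechanism is the following identity. If
$S_1^*S_1+S_2^*S_2=1$, $a'=a+\eps(S_1+S_1^*)$, and
$b'=b+\eps(S_2+S_2^*)$, then
\begin{equation}\label{eq:intro}
 \eps\xi=(a'-a-\eps S_1)S_1\xi+(b'-b-\eps S_2)S_2\xi .
\end{equation}
We construct $S_1,S_2$ which move vectors down a finite filtration of $X$,
so that \eqref{eq:intro} recovers each step of the filtration from the
previous one. Amenability supplies the room for this, and no F\o lner
tiling of $X$ is needed. Under COS one can take $S_1=0$. In the second stage,
finitely many elements of the hereditary subalgebra of $U_0$ are encoded in
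an arbitrarily small further perturbation (Lemma~\ref{lem:encode}).

Several ideas come from earlier work. The encoding uses spectral labels as in
\cite{OZ} and a finite frame as in \cite{ELN}, and the Baire argument is that
of \cite{Th1}. The propagation of cyclicity resembles the zero forcing
criterion of control theory \cite{BG}. The F\o lner sets are chosen by
Petridis's extremal argument \cite{Pet}. Short augmenting paths are removed as
in \cite{HK,EL}; clopen matchings of this kind are also used in \cite{GL}. The
use of disjoint levels in Lemma~\ref{lem:partition} goes back to \cite{Ost}.
Theorem~\ref{thm:counter} rests on a characteristic class obstruction in the
spirit of \cite{Vil,ELNcounter}.

Section~2 fixes notation. Sections~3 and~4 construct the matchings and the
operators $S_1,S_2$. Section~5 proves cyclicity, and Section~6 proves the main
theorems. Section~7 proves Theorem~\ref{thm:counter} and records what remains
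open.

\section{Notation and preliminaries}

\subsection{Dynamical systems and crossed products}
In Sections~2--6, $\Gamma$ is countably infinite and amenable, and acts on the
left on $X$, minimally and topologically freely. Fix $x_0\in X$ with trivial
stabilizer. Let $\MC$ be the compact set of invariant probability measures.
The space $X$ is infinite, and so by minimality has no isolated points. Every
orbit therefore meets each nonempty open set $R$ in infinitely many points.
Hence, for every $m$, some nonempty open set has $m$ disjoint translates
inside $R$. We write $U\Subset U'$ if $\overline U\subseteq U'$.

The algebra $A=C(X)\rtimes\Gamma$ is simple, and its canonical unitaries
satisfy $u_\gamma fu_\gamma^*=f\circ\gamma^{-1}$. For open $O\subseteq X$, put
\[
 I(O)=\overline{C_0(O)A},\qquad \Her(O)=\overline{C_0(O)AC_0(O)}.
\]
Let $A$ act on $\HH$ by its universal representation. For a Borel set $E$,
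let $1_E$ be the spectral projection and put $\HH(E)=1_E\HH$. A finite Fourier
sum $\sum_{\gamma\in F}u_\gamma f_\gamma$ maps $\HH(E)$ into $\HH(FE)$. All
cutoff functions below take values in $[0,1]$.

\begin{definition}
For open $E$, let $\varphi_E\in C(X)_+$ be strictly positive exactly on $E$.
The action has \emph{COS} if there are $\varrho>0$ and $m\in\mathbb N$ such that
$\varphi_E\precsim\varphi_{E'}^{\oplus m}$ whenever $E,E'$ are open and
$\mu(E)\leq\varrho\mu(E')$ for all $\mu\in\MC$.
\end{definition}

\subsection{Subequivalence and small boundaries}
For closed $C$ and open $R$, write $C\prec R$ if $C$ is covered by finitely
many open sets $O_i$ having pairwise disjoint translates
$\gamma_iO_i\subseteq R$. A closed neighbourhood of $C$ then has the same
property.

\begin{lemma}\label{lem:transport}
If $\theta\in C(X)_+$ and $\supp\theta\prec R$, then $v^*v=\theta^2$ for some
$v\in I(R)$.
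\end{lemma}

\begin{proof}
Take $v=\sum_iu_{\gamma_i}\rho_i^{1/2}\theta$, where $(\rho_i)$ is a partition
of unity on $\supp\theta$ subordinate to $(O_i)$.
\end{proof}

\begin{lemma}\label{lem:partition}
Let $L\subseteq\Gamma$ be finite and $R\subseteq X$ be nonempty and open. There
are a Borel function $\tau:X\to\{1,\dots,N\}$ and a closed set $\Delta$ such
that $\tau$ is locally constant off $\Delta$, and
\[
 L\Delta\prec R,\qquad L\overline{\{\tau=j\}}\prec R\quad(1\leq j\leq N).
\]
\end{lemma}

\begin{proof}
Choose a nonempty open set $V$ with disjoint translates $r_\ell V\subseteq R$,
$\ell\in L$, and a cutoff $f\in C_c(V)$ attaining the value $1$. Finitely many
sets $\gamma_j\{f>1/2\}$, $1\leq j\leq N$, cover $X$. Choose disjoint open
intervals $I_j\subseteq(0,1/2)$ and points $c_j\in I_j$. Put
\[
 \tau(x)=\min\{j:f(\gamma_j^{-1}x)>c_j\},\qquad
 \Delta=\bigcup_j\gamma_j\{f=c_j\}.
\]
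The open sets $\ell\gamma_jf^{-1}(I_j)$ cover $L\Delta$ and have the disjoint
translates $r_\ell f^{-1}(I_j)$. For fixed $j$, the sets $\ell\gamma_jV$ cover
$L\overline{\{\tau=j\}}$ and have the disjoint translates $r_\ell V$.
\end{proof}

\begin{lemma}\label{lem:cos}
Assume COS, and let $R$ be nonempty and open. There is $\delta>0$ with the
following property. If $C$ is closed and $\mu(C)<\delta$ for all $\mu\in\MC$,
then there are a cutoff $\theta$ equal to $1$ near $C$ and $v\in I(R)$ with
$v^*v=\theta^2$.
\end{lemma}

\begin{proof}
Choose a nonempty open set $V$ with $m$ disjoint translates in $R$, and put
$\delta=\varrho\inf_\mu\mu(V)$. This is positive by minimality. By compactness of
$\MC$, some open $E\supseteq C$ has $\mu(E)<\delta$ for all $\mu$. Then
$\varphi_E\precsim\varphi_V^{\oplus m}\precsim\varphi_R$. Choose cutoffs
$\theta,\theta'\in C_c(E)$ with $\theta=1$ near $C$ and $\theta'\theta=\theta$.
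Since $\theta'\precsim\varphi_R$, there is $x\in A$ with
$(\theta'-1/2)_+=x^*\varphi_Rx$ \cite[Proposition 2.4]{Ror}. Take
$v=\sqrt2\,\varphi_R^{1/2}x\theta$.
\end{proof}

\subsection{Tower algebras}
For $z\in X$, let $\pi_z$ be the representation on $\ell^2(\Gamma)$ given by
$\pi_z(f)\delta_\gamma=f(\gamma z)\delta_\gamma$ and
$\pi_z(u_\nu)\delta_\gamma=\delta_{\nu\gamma}$. The representation
$\pi=\pi_{x_0}$ is irreducible and faithful, and its image contains no nonzero
compact operator. For finite $T\subseteq\Gamma$, regard $M_T$ as the operators
on $\ell^2(T)$. If the sets $tU$, $t\in T$, are disjoint, as they are for
small neighbourhoods $U$ of $x_0$, then
\[
 B\otimes g\longmapsto\sum_{s,t\in T}B_{st}u_sgu_t^*
\]
embeds $M_T\otimes C_0(U)$ in $A$. We identify the two sides.

\begin{lemma}\label{lem:local}
Let $P\in M_T$ be a projection.
\begin{enumerate}
\item If $x\in A$ and $\|\pi(x)P\|<\delta$, then $\|x(P\otimes g)\|<\delta$ for
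every cutoff $g$ supported close enough to $x_0$.
\item Let $x$ be a self-adjoint finite Fourier sum and $B=B^*\in M_T$, with
$\|(\pi(x)-B)P\|<\delta$. There are a self-adjoint finite Fourier sum $x'$ and
an open set $U\ni x_0$ such that $\|x-x'\|<2\delta$ and
$x'(P\otimes f)=BP\otimes f$ for $f\in C_0(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we may assume that $x$ is a finite Fourier sum. Then $x(P\otimes g)$
lies in a larger tower algebra, and its value at $z$ is $g(z)\pi_z(x)P$. The
matrix $\pi_z(x)P$ is continuous in $z$.

For (2), choose a cutoff $g'$ with small support, equal to $1$ near $x_0$, and
put $d=x-B\otimes g'$. By (1), there is a cutoff $g$ with $g'g=g$, equal to $1$
on an open set $U\ni x_0$, such that $G=P\otimes g$ satisfies $\|dG\|<\delta$.
Take $x'=B\otimes g'+(1-G)d(1-G)$.
\end{proof}

\section{F\o lner sets and local matchings}

Fix a finite set $F\subseteq\Gamma$ containing $e$, and write
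$[m]=\{1,\dots,m\}$. Let $\GG_{m,m'}$ be the bipartite graph with left vertices
$\Gamma\times[m]$ and right vertices $\Gamma\times[m']$, in which $(y,i)$ is
joined to $(k,i')$ when $y\in Fk$. Give this edge the label $(yk^{-1},i,i')$.
A vertex meets at most one edge of each label, and right translations preserve
the labelled graph.

Given a matching in a spanning subgraph, direct the matching edges from right
to left and the other edges from left to right. The \emph{depth} of a vertex is
its directed distance from the set of unmatched left vertices. An
\emph{augmenting path} is a directed path from an unmatched left vertex to an
unmatched right vertex. A \emph{local rule} assigns a matching $M(G)$ to every
spanning subgraph $G$, commutes with right translations, and decides whether
an edge belongs to $M(G)$ from the part of $G$ within a fixed
$\GG_{m,m'}$-distance of that edge.

\begin{lemma}\label{lem:rule}
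For every $\ell$ there is a local rule whose matchings have no augmenting path
with at most $\ell$ edges.
\end{lemma}

\begin{proof}
Start from the empty matching and use induction. Suppose that $M$ has no
augmenting path with fewer than $\ell$ edges, and let $d$ be its depth function.
Then $d=0$ on unmatched left vertices, $d\geq\ell$ on unmatched right vertices,
and $d$ increases by at most one along a directed edge. These three properties
force an augmenting path with at most $\ell$ edges to have exactly $\ell$ edges,
with $d$ taking the values $0,1,\dots,\ell$ along it.

If two such paths have the same sequence of labels and meet, then they meet at
the same position, and hence coincide. We can therefore reverse all such paths
with a given label sequence at once. This is a local operation. The three
properties persist for the same function $d$. Since $d$ decreases along the
reversed edges, no new augmenting path with $\ell$ edges appears. Now run
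through the finitely many label sequences.
\end{proof}

\begin{lemma}\label{lem:folner}
Let $m<m'$ and $n_0\geq1$. There is a finite set $K\subseteq\Gamma$ with
$m'|K|-m|FK|\geq n_0$, such that $\GG_{m,m'}$ contains a matching $\sigma$ of all
of $FK\times[m]$ into $K\times[m']$.
\end{lemma}

\begin{proof}
A large F\o lner set satisfies the inequality. Among its subsets choose $K$
maximizing $m'|K|-m|FK|$. Given $S\subseteq FK\times[m]$, let $K'$ consist of
those $k\in K$ for which $Fk\times[m]$ misses $S$. By maximality,
\[
 |S|\leq m(|FK|-|FK'|)\leq m'(|K|-|K'|).
\]
The right side counts the neighbours of $S$ in $K\times[m']$. Apply Hall's
theorem.
\end{proof}

Given such a set $K$ and a Borel function $\tau:X\to[N]$, put
\begin{equation}\label{eq:times}
 \tau^+(x)=\min_{k\in K}\tau(k^{-1}x),\qquad
 \tau^-(x)=\min_{s\in F}\tau^+(s^{-1}x),\qquad W_j=\{\tau^+\leq j\}.
\end{equation}
Thus $\emptyset=W_0\subseteq\dots\subseteq W_N=X$ and $FW_j=\{\tau^-\leq j\}$.
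For $x\in X$, let $G_x$ be the subgraph consisting of the edges from $(y,i)$ to
$(k,i')$ with $\tau^-(yx)=\tau^+(kx)$. Then $G_{\nu x}=G_x\nu^{-1}$. A local rule
gives matchings $M_x=M(G_x)$, and a partially defined map
\[
 \Phi:X\times[m]\to X\times[m'],\qquad
 \Phi(x,i)=(kx,i')\quad\text{if $M_x$ matches $(e,i)$ to $(k,i')$}.
\]
In this situation $M_{kx}$ matches $(e,i')$ to $(k^{-1},i)$. Hence $\Phi$ is
injective, and $(\gamma x,i')$ lies in its range exactly when $(\gamma,i')$ is
matched in $M_x$. Also $\tau^+(kx)=\tau^-(x)$. The pair $(k,i')$ depends only on
the values of $\tau$ on $Lx$, for a finite set $L$ \emph{independent of $\tau$}.

\begin{lemma}\label{lem:perfect}
Let $m<m'$ and $K$ be as in Lemma~\ref{lem:folner}, and let $\tau$ be arbitrary.
\begin{enumerate}
\item For the rule on $\GG_{m,m'}$ with $\ell=2m|FK|$, the map $\Phi$ is defined
everywhere.
\item Suppose that $m'=m+1$. For the rule on $\GG_{1,1}$ with $\ell=2m$, the set
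$Z\subseteq X$ on which $\Phi$ is undefined has $\mu(Z)\leq2/m$ for all
$\mu\in\MC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $v_0=(y_0,i_0)$ is unmatched in $M_x$, and put
$j=\tau^-(y_0x)$. Choose $\nu$ with $y_0\in FK\nu$ and $\tau(\nu x)=j$. Let
$\mathcal L$ be the set of left vertices $(y,i)$ with $y\in FK\nu$ and
$\tau^-(yx)=j$. If the translate $\sigma\nu$ matches $(y,i)\in\mathcal L$ to
$(k,i')$, then
\[
 j=\tau^-(yx)\leq\tau^+(kx)\leq\tau(\nu x)=j .
\]
So this edge belongs to $G_x$, and every neighbour of $(k,i')$ in $G_x$ lies in
$\mathcal L$. Starting at $v_0$, follow $\sigma\nu$ and $M_x$ alternately. Both
are matchings and $v_0$ is unmatched, so no vertex repeats. The left vertices
visited stay in $\mathcal L$. We therefore reach an unmatched right vertex in
fewer than $2m|FK|$ steps, a contradiction.

(2) For Borel $S\subseteq X$, put
\[
 \mathcal N(S)=\{s^{-1}x: x\in S,\ s\in F,\ \tau^+(s^{-1}x)=\tau^-(x)\}.
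\]
The injection from (1) preserves measure and maps $S\times[m]$ into
$\mathcal N(S)\times[m+1]$. Hence $\mu(\mathcal N(S))\geq\mu(S)-1/m$.

Now use the rule on $\GG_{1,1}$. Let $Z_i$ be the set of $x$ for which the left
vertex $e$ has depth at most $2i$ in $G_x$; thus $Z_0=Z$. A neighbour of such a
vertex has depth at most $2i+1$. For $i<m$ it is therefore matched, to a vertex
of depth at most $2i+2$. So $\mathcal N(Z_i)\subseteq\Phi(Z_{i+1}\setminus Z)$, and
\[
 \mu(Z_{i+1})\geq\mu(Z)+\mu(Z_i)-1/m .
\]
Summing over $i<m$ gives $1\geq m\mu(Z)-1$.
\end{proof}

\section{Isometries along a filtration}

The map $\Phi$ sends $FW_j$ into $W_j$. We need to reach $W_{j-1}$, to remove the
discontinuities, and to avoid a prescribed tower. The next lemma deals with
the first two points.

\begin{lemma}\label{lem:shift}
Let $Y_1,\dots,Y_N$ be disjoint open sets with union $Y$, and let $R_1,R_2$ be
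disjoint open sets. Suppose that $\overline{Y_j}\prec R_2$ for all $j$, and that
$v_0^*v_0=\theta^2$, where $v_0\in I(R_1)$ and $\theta$ is a cutoff equal to $1$
near $X\setminus Y$. Then there are $y\in I(Y)$ and $z\in I(R_1\cup R_2)$ such that
\[
 y^*y+z^*z=1,\qquad y\HH(X\setminus Y)=0,\qquad
 y\HH(Y_j)\subseteq\HH(Y_1\cup\dots\cup Y_{j-1}).
\]
\end{lemma}

\begin{proof}
Put $\rho=(1-\theta^2)^{1/2}\in C_c(Y)$. Choose cutoffs $\theta_j\in C_c(Y_j)$
equal to $1$ on the compact set $Y_j\cap\supp\rho$, and $v_j\in I(R_2)$ with
$v_j^*v_j=\theta_j^2$. Consider the unitaries
\[
 w_j=\begin{pmatrix}(1-v_j^*v_j)^{1/2}&-v_j^*\\ v_j&(1-v_jv_j^*)^{1/2}\end{pmatrix},
 \qquad\text{and put}\quad
 \begin{pmatrix}y\\ z'\end{pmatrix}=w_1w_2\cdots w_N\begin{pmatrix}\rho\\0\end{pmatrix}.
\]
Each $w_j$ preserves $I(Y)\oplus I(R_2)$. So $y\in I(Y)$, $z'\in I(R_2)$, and
$y^*y+z'^*z'=\rho^2$. Take $z=z'+v_0$. For $\xi\in\HH(Y_j)$, the vector
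$(\rho\xi,0)$ is fixed by $w_i$ for $i>j$, and $w_j$ sends it to
$(0,v_j\rho\xi)$. The remaining unitaries preserve
$\HH(Y_1\cup\dots\cup Y_{j-1})\oplus\HH$.
\end{proof}

\begin{proposition}\label{prop:isometry}
Let $F,T\subseteq\Gamma$ be finite, with $e\in F$. Consider either of the
following situations.
\begin{itemize}
\item[(I)] $U$ is a sufficiently small open neighbourhood of $x_0$, depending on
$F$ and $T$.
\item[(II)] The action has COS, and $U\Subset U'$ are open. Elements
$p_t\in Ft$, $t\in T$, are given such that all the sets $tU'$ and $p_tU'$ are
pairwise disjoint.
\end{itemize}
Then, for every nonempty open $R\subseteq TU$, there are Borel sets
$\emptyset=W_0\subseteq\dots\subseteq W_N=X$, elements $s_1,s_2\in A$, and a cutoff
$\chi_0$ such that $s_1^*s_1+s_2^*s_2=\chi_0^2$ and, for $1\leq j\leq N$,
\begin{equation}\label{eq:lower}
 s_1\HH(FW_j)\subseteq\HH(W_{j-1}\setminus TU),\qquad
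 s_2\HH(FW_j)\subseteq\HH\bigl((W_{j-1}\setminus TU)\cup R\bigr).
\end{equation}
In case \textup{(I)}, $\chi_0=1$. In case \textup{(II)}, $s_1=0$, and $\chi_0=1$
outside $\bigcup_tp_tU'$.
\end{proposition}

\begin{proof}
Let $R_1,R_2$ be disjoint nonempty open subsets of $R$. A Borel injection $\Phi$
given piecewise by finitely many group elements defines a partial isometry
$\widehat\Phi$, which acts as $u_\gamma$ on the piece where $\Phi$ is given by
$\gamma$. Here $X\times[2]$ corresponds to $\HH\oplus\HH$.

\smallskip\noindent\emph{(1) Case \textup{(I)}: avoiding the tower.}
Take $K$ from Lemma~\ref{lem:folner} with $m=1$, $m'=2$, and $n_0=4|T|$. Choose an
open set $O\ni x_0$ such that the sets $\gamma O$, $\gamma\in KK^{-1}T$, are
disjoint. We require $U\Subset O$. For any $\tau$, Lemma~\ref{lem:perfect}(1)
gives an injection $\Phi:X\to X\times[2]$.

Let $x\in O$ and $t\in T$, and choose $k\in K$ with $\tau(k^{-1}tx)=\tau^+(tx)$.
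Every right vertex $(\gamma,i)$ with $\gamma\in Kk^{-1}t$ satisfies
$\tau^+(\gamma x)\leq\tau^+(tx)$. The neighbours of these $2|K|$ vertices lie in
$FKk^{-1}t$. So at least $4|T|$ of them are unmatched in $M_x$, and at least
$2|T|$ of the unmatched ones have $\gamma\notin T$. We can therefore assign
distinct such vertices $(\gamma,i')$ to the elements $(t,i)\in T\times[2]$. Make
the assignment depend only on which vertices over $KK^{-1}T$ are unmatched and
on the order of the numbers $\tau^+(\gamma x)$, $\gamma\in KK^{-1}T$. Then
$\Psi(tx,i)=(\gamma x,i')$ defines an injection
\[
 \Psi:TO\times[2]\to(X\setminus TO)\times[2]
\]
which does not increase $\tau^+$ and whose range misses that of $\Phi$. For a
cutoff $\phi\in C_c(TO)$ equal to $1$ on $TU$, put
\[
 \begin{pmatrix}J_1\\J_2\end{pmatrix}
 =\bigl((1-\phi^2)^{1/2}+\widehat\Psi\phi\bigr)\widehat\Phi .
\]
The two summands have orthogonal ranges. Hence $J_1^*J_1+J_2^*J_2=1$. Moreover
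$J_i\HH(FW_j)\subseteq\HH(W_j\setminus TU)$.

\smallskip\noindent\emph{(2) Case \textup{(I)}: choice of $\tau$.}
There is a finite symmetric set $L\supseteq FK$, independent of $\tau$, such that
the choices in $\Phi(x)$ and $\Psi(\Phi(x))$ depend only on the values of $\tau$
on $Lx$. Apply Lemma~\ref{lem:partition} to $L$, with a set equivalent to a subset
of both $R_1$ and $R_2$; that is, with a nonempty open set having one translate
in each. Put
\[
 Y=X\setminus L\Delta,\qquad Y_j=Y\cap\{\tau^-=j\}.
\]
The Fourier coefficients of $J_i$ are continuous on $Y$, so
$J_iI(Y)\subseteq A$. The sets $Y_j$ are open, and
$\overline{Y_j}\subseteq FK\overline{\{\tau=j\}}\prec R_2$. Since $L\Delta\prec R_1$,
Lemma~\ref{lem:transport} gives $\theta$ and $v_0$ as required in
Lemma~\ref{lem:shift}. That lemma gives $y$ and $z$, with
$y\HH(FW_j)\subseteq\HH(FW_{j-1})$. Put $s_1=J_1y$ and $s_2=J_2y+z$. The ranges of
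$J_2$ and $z$ are orthogonal, since $R\subseteq TU$. This proves case (I).

\smallskip\noindent\emph{(3) Case \textup{(II)}: comparison.}
Let $\delta$ be given by Lemma~\ref{lem:cos} for $R_1$, and choose $m$ with
$3/m<\delta$. Take $K$ from Lemma~\ref{lem:folner} with $m'=m+1$, and use the rule
of Lemma~\ref{lem:perfect}(2). Let $L\supseteq FK$ be a finite symmetric set such
that the choice in $\Phi(x)$ depends only on the values of $\tau$ on $Lx$. Apply
Lemma~\ref{lem:partition} to $L$ and to a nonempty open subset of $R_2$ having $m$
disjoint translates. Then $C=Z\cup L\Delta$ is closed, and $\mu(C)\leq3/m$ for all
$\mu\in\MC$. Put $Y=X\setminus C$ and $Y_j=Y\cap\{\tau^-=j\}$.
Lemmas~\ref{lem:cos} and~\ref{lem:shift} give $y$ and $z\in I(R)$. As before,
$s=\widehat\Phi y$ belongs to $A$, and
\[
 s^*s+z^*z=1,\qquad s\HH(FW_j)\subseteq\HH(W_{j-1}).
\]

\smallskip\noindent\emph{(4) Case \textup{(II)}: avoiding the tower.}
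Choose a cutoff $\phi\in C_c(U')$ equal to $1$ on $U$, and put
$r=\sum_tu_{p_t}\phi u_t^*$. Then $r^*r$ is a cutoff equal to $1$ on $TU$. Choose
$\chi_0$ equal to $1$ outside $\bigcup_tp_tU'$, with $\chi_0r=0$. Since
$p_t\in Ft$, the element $rs$ maps $\HH(FW_j)$ into $\HH(FW_{j-1})$. So it is
nilpotent, and $x=(1-rs)^{-1}\chi_0$ preserves every $\HH(FW_j)$. Put
\[
 s_2=(1-r^*r)^{1/2}sx+zx .
\]
This satisfies \eqref{eq:lower}. The two summands have orthogonal ranges, so
$s_2^*s_2=x^*x-(rsx)^*(rsx)$. Finally, $x=\chi_0+rsx$ and $\chi_0r=0$. Hence
$s_2^*s_2=\chi_0^2$.
\end{proof}

\section{Recovery from a small open set}

We first put a pair in a normal form near $x_0$. When $a$ is prescribed, it may
only be conjugated, and the following lemma is needed.

\begin{lemma}\label{lem:straighten}
For every $\eps>0$ there is $\delta>0$ with the following property. Let
$d,g,g'\in A$ be positive contractions with $g'g=g$ and $\|(1-d)g'\|<\delta$.
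Then there is a unitary $w\in1+C^*(d,g,g')$ with $\|w-1\|<\eps$ such that
$wz\in dA$ whenever $z\in A$ and $gz=z$.
\end{lemma}

\begin{proof}
Put $x=1-(1-d)g'$. For self-adjoint $y$, put $\Lambda y=\frac12(y+gy-yg)$, so that
$\Lambda y+(\Lambda y)^*=y$. For small $\eta$ and $\delta\ll\eta$, the map
\[
 y\longmapsto-(\Lambda y)^*\Lambda y-(1+\Lambda y)^*(x^*x-1)(1+\Lambda y)
\]
is a strict contraction of the closed ball of radius $\eta$ in
$C^*(d,g,g')_\sa$. At its fixed point, $w=x(1+\Lambda y)$ satisfies $w^*w=1$. It is
close to $1$, and hence unitary. If $gz=z$, then $z'=(1+\Lambda y)z=z+\frac12gyz$
satisfies $g'z'=z'$. Thus $wz=xz'=dz'$.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $a,b\in A_\sa$ and $\eps>0$. After conjugating $a$ and $b$ by one unitary of
$A$, there are $b_1,c\in A_\sa$, elements $t_0=e,t_1,\dots,t_n$ of $\Gamma$ with
$n\geq1$, and an open set $U'\ni x_0$ with the following properties. The element
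$b_1$ is a finite Fourier sum, $\|b_1-b\|<\eps$, $b_1\leq\lambda$, and for
$f\in C_0(U')$,
\begin{gather}
 b_1f=\lambda f,\qquad cf=(\alpha+\beta u_{t_1})f,\label{eq:handle}\\
 b_1u_{t_i}f=(\beta_{i-1}u_{t_{i-1}}+\alpha_iu_{t_i}+\beta_iu_{t_{i+1}})f
 \qquad(1\leq i\leq n).\label{eq:chain}
\end{gather}
Here all the constants are real, $\beta,\beta_1,\dots,\beta_{n-1}>0$, and the terms
with $\beta_0$ and $\beta_n$ are absent. One can also arrange either of the
following.
\begin{itemize}
\item[(I)] $c$ is a finite Fourier sum and $\|c-a\|<\eps$.
\item[(II)] If $a$ is not a scalar: $c\in C^*(1,a)$, and there are
$p_i,q_i\in\Gamma$, $0\leq i\leq n$, with
\begin{equation}\label{eq:pairs}
 cu_{q_i}f=\tfrac12(u_{p_i}+u_{q_i})f\qquad(f\in C_0(U')).
\end{equation}
\end{itemize}
The translates of $U'$ by all the listed group elements are pairwise disjoint.
\end{proposition}

\begin{proof}
Let $\delta>0$ be small, and let $\lambda_0$ be the maximum of the spectrum of $b$.
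Constants in $O(\delta)$ depend only on $\|b\|$.

\smallskip\noindent\emph{(1) Choice of vectors.}
Choose a unit vector $\xi_0\in\ell^2(\Gamma)$ with
$\|\pi(b)\xi_0-\lambda_0\xi_0\|<\delta$. In case (I), choose a unit vector
$\xi_1\perp\xi_0$, $\alpha\in\mathbb R$, and $\beta>0$ with
$\|\pi(a)\xi_0-\alpha\xi_0-\beta\xi_1\|<\delta$.

In case (II), choose $\kappa$ strictly between the endpoints of the spectrum of
$a$ which is not an eigenvalue of $\pi(a)$. For small $\eta>0$, let $E^+$ and
$E^-$ be the spectral subspaces of $\pi(a)$ for $[\kappa+\eta,\infty)$ and
$(-\infty,\kappa-\eta]$. They are infinite dimensional, since $\pi(A)$ contains no
nonzero compact operator. Taking $\eta$ small and perturbing $\xi_0$, we may assume
that $\xi_0=\xi^++\xi^-$ with $0\neq\xi^\pm\in E^\pm$. Functional calculus gives
positive contractions $c,d^+,d^-\in C^*(1,a)$ such that
\[
 cd^+=d^+,\qquad cd^-=0,\qquad d^+d^-=0,\qquad \pi(d^\pm)=1\text{ on }E^\pm .
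\]
Write $\pi(c)\xi_0=\xi^+=\alpha\xi_0+\beta\xi_1$, with $\xi_1\perp\xi_0$ a unit vector
and $\beta>0$.

In both cases, there is a self-adjoint operator with finite spectrum, within
$3\delta$ of $\pi(b)$, which has $\xi_0$ as an eigenvector for $\lambda_0$. The cyclic
subspace of $\xi_1$ for this operator is finite dimensional and orthogonal to
$\xi_0$. The Gram--Schmidt process gives an orthonormal basis $\xi_1,\dots,\xi_n$ of
it in which the operator is tridiagonal, with positive entries next to the
diagonal. In case (II), also choose orthonormal vectors $\zeta_i^\pm\in E^\pm$,
$0\leq i\leq n$, orthogonal to all the $\xi_j$.

Kadison's transitivity theorem \cite[Theorem 5.2.2]{Mur} says that any finite
orthonormal family is carried to any other of the same size by a unitary in
$\pi(A)$. So, after conjugation, we may assume that $\xi_i=\delta_{t_i}$, and in case
(II) that
\[
 \delta_{p_i}=(\zeta_i^++\zeta_i^-)/\sqrt2,\qquad
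 \delta_{q_i}=(\zeta_i^+-\zeta_i^-)/\sqrt2 .
\]

\smallskip\noindent\emph{(2) The relations for $c$.}
In case (I), approximate $a$ by a self-adjoint finite Fourier sum and apply
Lemma~\ref{lem:local}(2), with $P$ the projection onto $\mathbb C\delta_e$.

In case (II), let $P^\pm$ be the projection onto the span of $\xi^\pm$ and the
$\zeta_i^\pm$. These projections are finitely supported and mutually orthogonal.
Choose cutoffs with $g'g=g$ and $g=1$ on an open set $U'\ni x_0$. By
Lemma~\ref{lem:local}(1), both norms $\|(1-d^\pm)(P^\pm\otimes g')\|$ are as small as we
wish if $\supp g'$ is small. Apply Lemma~\ref{lem:straighten} to $d^+$,
$P^+\otimes g$, and $P^+\otimes g'$, and conjugate $a$ and $b$ (and hence $c,d^\pm$) by
the resulting unitary. We then have $P^+\otimes f\in d^+A$ for $f\in C_0(U')$.

The first unitary can be taken so close to $1$ that the lemma still applies to
$d^-$, $P^-\otimes g$, and $P^-\otimes g'$. These three elements annihilate
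$P^+\otimes f$, so the second unitary fixes $P^+\otimes f$. After a second conjugation,
$P^\pm\otimes f\in d^\pm A$ for both signs. Hence
$c\bigl((P^++P^-)\otimes f\bigr)=P^+\otimes f$. This gives the relations for $c$ in
\eqref{eq:handle} and \eqref{eq:pairs}. We take both unitaries within $\delta$ of
$1$, so they change $b$ by $O(\delta)$.

\smallskip\noindent\emph{(3) The relations for $b_1$.}
Approximate $b$ by a self-adjoint finite Fourier sum, and apply
Lemma~\ref{lem:local}(2) with $P$ the projection onto the span of the
$\delta_{t_i}$. After shrinking $U'$, we get $b_1$ within $O(\delta)$ of $b$ which
satisfies \eqref{eq:chain} and $b_1f=\lambda_0f$. Let $\lambda$ be the maximum of the
spectrum of $b_1$, so that $\lambda-\lambda_0=O(\delta)$. Let $g\in C_c(U')$ be a cutoff
equal to $1$ near $x_0$. It commutes with $b_1$, and
\[
 \lambda-b_1-(\lambda-\lambda_0)g=(\lambda-b_1)(1-g)\geq0 .
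\]
Replace $b_1$ by $b_1+(\lambda-\lambda_0)g$ and shrink $U'$ once more.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Keep the notation of Proposition~\ref{prop:normal}, and assume COS in case
\textup{(II)}. There are $b',c'\in A_\sa$ and an open set $U_0\subseteq U'$, which is not
closed, with the following properties.
\begin{enumerate}
\item $\|b'-b_1\|\leq4\eps$ and $\|c'-c\|\leq2\eps$. In case \textup{(II)}, $c'=c$.
\item With $\lambda'=\lambda+2\eps$, we have $b'\leq\lambda'$, and for $f\in C_0(U_0)$,
\[
 b'f=\lambda'f,\qquad c'f=(\alpha+\beta u_{t_1})f .
\]
\item With $D=C^*(1,c',b')$, the linear span of $D\Her(U_0)D$ is dense in $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{(1) The perturbation.}
Put $T=\{t_0,\dots,t_n\}$. Let $F_0\ni e$ be a finite set containing the Fourier
support of $b_1$, and in case (I) that of $c$. Put $F=F_0$ in case (I). In case
(II), put $p_{t_i}=p_i$ and
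\[
 F=F_0\cup\bigcup_i\bigl(\{p_it_i^{-1}\}\cup q_ip_i^{-1}F_0\bigr).
\]
Choose $U\Subset U'$ to which Proposition~\ref{prop:isometry} applies. Choose
nonempty open sets $U\Supset U_0\Supset\dots\Supset U_n$, with $U_0$ not closed; this is
possible because $X$ has no isolated points. Choose cutoffs $g_0\in C_c(U)$ and
$g_i\in C_c(U_{i-1})$, $1\leq i\leq n$, with $g_i=1$ on $U_i$ for all $i$. Apply
Proposition~\ref{prop:isometry} with $R=t_nU_n$, and put
\begin{gather*}
 \chi=\Bigl(1-\sum_{i=0}^nu_{t_i}g_iu_{t_i}^*\Bigr)^{1/2},\qquad
 S_1=s_1\chi,\qquad S_2=s_2\chi,\\
 c'=c+\eps(S_1+S_1^*),\qquad b'=b_1+2\eps g_0+\eps(S_2+S_2^*).
\end{gather*}
This gives the first assertion. Both $S_l$ vanish on every $\HH(t_iU_i)$. By
\eqref{eq:lower}, $S_1^*$ vanishes on $\HH(TU)$ and $S_2^*$ vanishes on
$\HH(TU\setminus R)$. The two identities in the second assertion follow. The range of
$S_2$ is orthogonal to $\HH(U)$, and $\chi$ has the factor $(1-g_0)^{1/2}$. So
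$S_2=(1-g_0)^{1/2}S'(1-g_0)^{1/2}$ for a contraction $S'$. Hence
$S_2+S_2^*\leq2(1-g_0)$, and $b'\leq\lambda'$.

Let $\MM$ be the closed span of $D\HH(U_0)$. Say that a Borel set $E$ is
\emph{reached} if $\HH(E)\subseteq\MM$. Finite unions and Borel subsets of reached
sets are reached. We show that $X$ is reached. By strong limits,
\eqref{eq:handle}--\eqref{eq:pairs} hold with $f$ replaced by any vector in
$\HH(U')$.

\smallskip\noindent\emph{(2) The tower.}
The identity for $c'$ shows that $t_1U_0$ is reached. For $1\leq i<n$ and
$\xi\in\HH(U_i)$, we have $b'u_{t_i}\xi=b_1u_{t_i}\xi$. By \eqref{eq:chain} and
induction, $t_iU_{i-1}$ is reached for $1\leq i\leq n$. In particular $R$ is reached,
and the case $i=n$ of \eqref{eq:chain} gives $b_1\HH(R)\subseteq\MM$.

\smallskip\noindent\emph{(3) The filtration.}
We claim that $F_0W_j\setminus U$ is reached for every $j$. This is trivial for
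$j=0$. Assume it for $j-1$, and put $E=W_{j-1}\setminus TU$. Then $E\cup R$ is reached.
Taking adjoints in \eqref{eq:handle} gives
\begin{equation}\label{eq:rows}
 1_Ub_1=\lambda1_U,\qquad 1_Uc=1_U(\alpha+\beta u_{t_1}^*).
\end{equation}
Both operators vanish on $\HH(E)$. Hence $b_1$, and in case (I) also $c$, maps
$\HH(E)$ into $\HH(F_0W_{j-1}\setminus U)\subseteq\MM$.

Let $\xi\in\HH(FW_j)$ and put $\eta_l=S_l\xi$. By \eqref{eq:lower},
$\eta_1\in\HH(E)$ and $\eta_2\in\HH(E\cup R)$; in case (II), $\eta_1=0$. Since $\chi$
vanishes on $R$, we have $\chi\eta_l\in\HH(E)\subseteq\HH(FW_j)$. So
$S_l\eta_l\in\HH(E\cup R)$. Also $g_0\eta_2=0$. Therefore every term on the right of
\[
 \eps\chi^2\chi_0^2\xi
 =(c'-c-\eps S_1)\eta_1+(b'-b_1-\eps S_2)\eta_2
\]
lies in $\MM$. As $\MM$ is closed, $FW_j\cap\{\chi\chi_0>0\}$ is reached.

The zeros of $\chi$ outside $U$ lie in the sets $t_iU_{i-1}$, which are reached. This
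proves the claim in case (I). In case (II), the zeros of $\chi_0$ lie in the sets
$p_iU'$. Put $Z_i=U'\cap p_i^{-1}F_0W_j$. Then $q_iZ_i\subseteq FW_j$, and $\chi\chi_0=1$ on
$q_iZ_i$, so this set is reached. Since $c'=c$, \eqref{eq:pairs} shows that
$p_iZ_i=p_iU'\cap F_0W_j$ is reached. This proves the claim.

\smallskip\noindent\emph{(4) Conclusion.}
Taking $j=N$, we see that $X\setminus U$ is reached. For $\xi\in\HH(U)$, the vector
$c'u_{t_1}\xi$ therefore lies in $\MM$, and so does its component in $\HH(U)$. Since
$1_US_1=0$ and $S_1^*u_{t_1}\xi=0$, this component is $\beta\xi$, by \eqref{eq:rows}.
Thus $\MM=\HH$.

Let $I$ be the closed span of $D\,I(U_0)$. It is a closed right ideal of $A$, and
$I\HH$ spans a dense subspace of $\MM$. If $I$ were proper, some state would vanish on
$II^*$, and the corresponding vector of $\HH$ would be orthogonal to $\MM$. So $I=A$.
Hence $A$ is the closed span of $II^*$, which proves the third assertion.
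\end{proof}

\section{Local encoding and the proof of the main theorems}

\begin{lemma}\label{lem:encode}
Let $O\subseteq X$ be open and not closed. For every finite set
$\mathcal F\subseteq\Her(O)$ and $\eps>0$, there are $h\in C_0(O)_+$ and a self-adjoint
$k\in\overline{hAh}$ such that $\dist(x,C^*(h,k))<\eps$ for all $x\in\mathcal F$.
\end{lemma}

\begin{proof}
It suffices to treat monomials $y_l=f_lu_{\gamma_l}f_l'$, $1\leq l\leq m$, with
$f_l,f_l'\in C_c(O)$, and we recover these exactly. Let $y_0\in C_c(O)$ be a cutoff
equal to $1$ on the supports of all $f_l$ and $f_l'$. Put $\gamma_0=e$ and
$C=\supp y_0$. The open set $O\setminus C$ is nonempty. So there are a nonempty open
set $R$, a cutoff $\phi$ equal to $1$ on $R$, and $r_0,\dots,r_{2m+1}\in\Gamma$ such that
the sets $C_i=r_i\supp\phi$ are disjoint subsets of $O\setminus C$.

Apply Lemma~\ref{lem:partition} to $R$ and
$L=\{\gamma_l^{-1}\gamma_{l'}:0\leq l,l'\leq m\}$. Choose a cutoff $\rho_0$ equal to $1$
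near $L\Delta$, with $\supp\rho_0\prec R$. For $1\leq j\leq N$, the function
$\rho_j=(1-\rho_0^2)^{1/2}1_{\{\tau=j\}}$ is continuous. Lemma~\ref{lem:transport}
gives $v_j\in I(R)$, $0\leq j\leq N$, with $v_j^*v_j=\rho_j^2$. Thus
\begin{equation}\label{eq:frame}
 \sum_{j=0}^Nv_j^*v_j=1,\qquad v_j^*\phi=v_j^* .
\end{equation}

For $j\geq1$, the element $y_lv_j^*$ is supported on the left in the compact set
$E_{l,j}=C\cap\gamma_l\supp\rho_j$. By the choice of $L$, the tuple
$(\tau(\gamma_l^{-1}x))_{0\leq l\leq m}$ is a locally constant function of $x$ on the
union of these sets. By Tietze's theorem there is $h\in C_c(O)_+$ with the following
properties. It takes values in $[1,2]$ on $C$, it equals $3+i$ on $C_i$, and on
$\bigcup E_{l,j}$ it is an injective function of this tuple. For fixed $l$, the finite
sets $h(E_{l,j})$, $1\leq j\leq N$, are then disjoint. Put
\[
 y=\sum_{l=0}^my_l\Bigl(\sum_{j=1}^Nv_j^*u_{r_{2l}}^*+v_0^*u_{r_{2l+1}}^*\Bigr)
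   +\sum_{i=1}^{2m+1}u_{r_i}\phi u_{r_0}^*,\qquad k=y+y^* .
\]
Each summand is supported on both sides where $h\geq1$. So $k\in\overline{hAh}$.

Functions of $h$ separate the sets $C,C_0,\dots,C_{2m+1}$. Multiplying $k$ on both
sides by such functions shows that $C^*(h,k)$ contains the elements
\[
 y_l\sum_{j\geq1}v_j^*u_{r_{2l}}^*,\qquad y_lv_0^*u_{r_{2l+1}}^*,\qquad
 u_{r_i}\phi u_{r_0}^*\quad(i\geq1).
\]
By \eqref{eq:frame}, their products give $y_l\sum_{j\geq1}v_j^*u_{r_0}^*$ and
$y_lv_0^*u_{r_0}^*$. Further functions of $h$, applied on the left, separate the terms
of the sum. So $y_lv_j^*u_{r_0}^*\in C^*(h,k)$ for all $l$ and $j$. Finally,
\[
 \sum_{j=0}^N(y_lv_j^*u_{r_0}^*)(y_0v_j^*u_{r_0}^*)^*=y_ly_0=y_l\qquad(l\geq1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:prescribed} and~\ref{thm:generic}]
We use case (I) for Theorem~\ref{thm:generic} and case (II) for
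Theorem~\ref{thm:prescribed}. Let $a,b\in A_\sa$, $x\in A$, and $\eps>0$. We find
$a',b''\in A_\sa$ with
\begin{equation}\label{eq:goal}
 \|a'-a\|<3\eps,\qquad\|b''-b\|<6\eps,\qquad\dist(x,C^*(1,a',b''))<\eps,
\end{equation}
and with $a'=a$ in case (II). This statement is unchanged if $a,b,x$ are conjugated by
one unitary. So we may apply Propositions~\ref{prop:normal} and~\ref{prop:cyclic}.
Put $a'=c'$ in case (I) and $a'=a$ in case (II). In both cases $c'\in C^*(1,a')$.

By Proposition~\ref{prop:cyclic}(3) and Lemma~\ref{lem:encode}, there are
$h\in C_0(U_0)_+$ and $k=k^*\in\overline{hAh}$ such that
\begin{equation}\label{eq:near}
 \dist(x,C^*(1,c',b',h,k))<\eps .
\end{equation}
For $r>0$, put
\[
 y=u_{t_1}k,\qquad w_r=e^{r(y-y^*)},\qquad b_r=w_r(b'+rh)w_r^*,\qquad
 D_r=C^*(1,a',b_r).
\]
The elements $z\in A$ with $\dist(z,D_r)\to0$ as $r\to0$ form a $C^*$-subalgebra
$D_0$. It contains $1$, $c'$, and $b'$.

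Since $b'\leq\lambda'$ and $(b'-\lambda')h=0$, we have $(b_r-\lambda')_+=rw_rhw_r^*$. So
$h_r=w_rhw_r^*$ lies in $D_r$, and $h\in D_0$. Next, $c'h=(\alpha+\beta u_{t_1})h$ and
$U_0\cap t_1U_0=\emptyset$. These give $hy=0$, $hc'h=\alpha h^2$, and $hc'yh=\beta hkh$.
Consequently
\[
 \frac{h_rc'h_r-\alpha h_r^2}{r}
 =w_r\,h\,\frac{w_r^*c'w_r-c'}{r}\,h\,w_r^*
 \longrightarrow h[c',y-y^*]h=2\beta hkh .
\]
Thus $hkh\in D_0$. Since $k\in\overline{hAh}$, it is a limit of elements
$\psi(h)hkh\psi(h)$ with $\psi$ continuous, and so $k\in D_0$. By \eqref{eq:near},
$b''=b_r$ satisfies \eqref{eq:goal} for small $r$.

For fixed $x$ and $m$, the condition $\dist(x,C^*(1,a,b))<1/m$ is open. By
\eqref{eq:goal}, it is dense in the pair $(a,b)$. Under COS it is also dense in $b$, for
each fixed non-scalar $a$. Let $x$ run through a countable dense set. Baire's theorem
shows, in both settings, that $C^*(1,a,b)=A$ holds exactly on a dense $G_\delta$ set. In
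that case $C^*(a+ib)=C^*(a,b)$ is a nonzero ideal of the simple algebra $A$, and so
equals $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Density of generators means that the generator rank is at most one \cite{Th1}, and it is
not zero since $A$ is not commutative. If $a+ib$ generates $A$, then $a^2+b^2$ is
invertible, for otherwise a state vanishing on it would vanish on all of $A$. So the real
rank is at most one.

Dynamical comparison says that, if $E,E'$ are nonempty open sets with $\mu(E)<\mu(E')$ for
all $\mu\in\MC$, then $C\prec E'$ for every closed $C\subseteq E$. By
Lemma~\ref{lem:transport}, it implies COS with $\varrho=1/2$ and $m=1$. It holds for minimal
actions of finitely generated groups of polynomial growth \cite[Theorem A]{Nar}. For
actions of countably infinite amenable groups on a Cantor set, it is proved for clopen sets
in \cite{GL}, and the case of open sets follows by compactness of $\MC$.
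\end{proof}

\section{The role of minimality}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $X=\prod_{k\geq1}S^{8^k}$, and let the $k$th generator of $\Gamma$ act by the antipodal
map on the $k$th sphere. The action is free. So $A=C(X)\rtimes\Gamma$ has no nonzero finite
dimensional representation. Let $a_1,\dots,a_n\in A_\sa$, and choose $m_0$ with
$n\leq2^{m_0}$. We construct a representation of $C^*(1,a_1,\dots,a_n)$ of dimension
$2^{m_0}$.

Fix $m>m_0$. Let $\Gamma_m$ be the subgroup generated by the first $m$ generators, and let
$E_m:A\to C(X)\rtimes\Gamma_m$ be the canonical expectation. Let $G\subseteq\Gamma_m$ be
generated by the generators with indices $m_0<k\leq m$. For $x\in X$, let $\pi_x$ be the
regular representation of $C(X)\rtimes\Gamma_m$ on $\ell^2(\Gamma_m)$. For a character
$\omega$ of $G$, let $P_\omega$ be the projection onto the $\omega$-eigenspace of the
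translations by $G$. It has rank $2^{m_0}$. The matrices
\[
 F_{\omega,i}(x)=P_\omega\,\pi_x(E_m(a_i))\,P_1
\]
satisfy $F_{\omega,i}(\nu x)=\omega(\nu)F_{\omega,i}(x)$ for $\nu\in G$.

Fix the coordinates of $x$ outside the range $m_0<k\leq m$. The $F_{\omega,i}$ with
$\omega\neq1$ then form a section of $\bigoplus_{\omega\neq1}L_\omega^{\oplus d}$ over
$\prod_{m_0<k\leq m}\mathbb{RP}^{8^k}$. Here $L_\omega$ is the real line bundle of $\omega$, and
$d=2n4^{m_0}$. Identify $\omega$ with the set of indices on which it is nontrivial. The top
Stiefel--Whitney class of this bundle is
\[
 \prod_{\omega\neq1}\Bigl(\sum_{k\in\omega}t_k\Bigr)^d
 \in\mathbb F_2[t_{m_0+1},\dots,t_m]\big/\bigl(t_k^{8^k+1}\bigr).
\]
There are $2^{k-m_0-1}$ characters with largest index $k$. So, in the lexicographic order with
$t_m>t_{m-1}>\cdots$, the leading monomial of the product is $\prod_kt_k^{n2^{k+m_0}}$. Since
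$n2^{k+m_0}\leq8^k$, the class is nonzero, and the section vanishes at some point $x_m$.

The range of $P_1$ therefore reduces every $\pi_{x_m}(E_m(a_i))$. Compression of
$\pi_{x_m}\circ E_m$ to this range gives a unital completely positive map
$\phi_m:A\to M_{2^{m_0}}$ with
\[
 \|\phi_m(a_i^2)-\phi_m(a_i)^2\|\leq\|E_m(a_i^2)-E_m(a_i)^2\|\longrightarrow0 .
\]
Let $\phi$ be a pointwise cluster point of $(\phi_m)$. Every $a_i$ lies in its multiplicative
domain. So $\phi$ restricts to a unital representation of $C^*(1,a_1,\dots,a_n)$, and this
algebra is not $A$.
\end{proof}

\begin{remark}
Amenability enters the proofs of the main theorems only through
Proposition~\ref{prop:isometry}. If the reduced crossed product of a minimal topologically
free action of any countable group is purely infinite, then $I(R)$ contains an isometry
$s_2$. The conclusion of that proposition then holds with $s_1=0$, $\chi_0=1$, and $W_1=X$.
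So the conclusion of Theorem~\ref{thm:prescribed} holds for these algebras as well.
\end{remark}

\begin{remark}
Comparison is used once, to absorb the set $Z$ of unmatched points in case (II). We have not
been able to remove it from Theorem~\ref{thm:prescribed}. We also do not prove density of
generators for finite crossed products by non-amenable groups, or for minimal actions which
are not topologically free.
\end{remark}

\end{document}
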